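\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\def\la{\langle}
\def\ra{\rangle}
\def\Str{{\rm Str}\,}
\def\Var{{\rm Var}\,}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\E{{\cal E}}

\begin{document}

\title{Topological Disorder and the Quark Spectrum in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the chiral effective theory of the low-lying quark spectrum to all orders in $\delta=\chi/8\pi^2F^4$, where $\chi$ is the topological susceptibility and $F$ the pion decay constant. The solution applies to quenched QCD and to QCD with fixed sea-quark masses in large volumes. In the ergodic regime the levels are those of random matrix theory multiplied by an independent random scale, whose distribution does not sharpen with the volume. The eigenmodes are multifractal. The diffusive regime reduces to the two-dimensional sinh-Gordon model, which yields the Gell-Mann--Oakes--Renner (GOR) relation, the level density and the spectral rigidity in closed form. For light sea quarks we obtain the smoothed level correlations of every order.
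\end{abstract}

\maketitle

{\bf 1.}
The smallest eigenvalues of the QCD Dirac operator are governed by pions. Janik, Nowak, Papp and Zahed~\cite{JNPZ}, and Osborn and Verbaarschot~\cite{OV}, used this fact to compare a Euclidean box $V=L^4$ with a disordered metal. They identified an ergodic regime of about $F^2L^2$ levels that obeys random matrix theory, followed by a diffusive regime. In~\cite{JNPZ} the two-level correlations were found semi-classically from the GOR relation, and the ergodic result was stated to hold in quenched QCD as well.

Partially quenched chiral perturbation theory has since made this picture systematic~\cite{OTV,TI}. Its constant mode reproduces random matrix theory~\cite{DOTV,BA}. Beyond that mode, the most complete result we know is the one-loop two-level function of Toublan and Verbaarschot~\cite{TV}. The double pole in the flavor singlet channel, of strength $\delta$, has been handled order by order or through its leading logarithms~\cite{BG,SHARPE,DAM}. At first order it only rescales the condensate~\cite{DAM}. Quenched random matrix theory is accordingly used for quenched QCD, and is expected to hold for massive sea quarks too~\cite{GLWW}.

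In this letter we treat $\delta$ exactly. We obtain the joint law of all the lowest levels, Eq.~(\ref{law}), and show that it differs from random matrix theory however large the box is. Above the Thouless energy we reduce all smoothed level correlations to one classical field equation. Its consequences (\ref{gor})--(\ref{var}) are exact in $\delta$. We then turn to light sea quarks, for which we extend the result of~\cite{TV} from two levels to any number, and finally to the eigenmodes.

Two ideas come from other settings. Real chiral rotations produce the multifractal zero modes of planar Dirac fermions in a random gauge field~\cite{PLANAR}. Dimensional reduction is due to Parisi and Sourlas~\cite{PS}. Ostrovsky {\it et al.}~\cite{OST} applied it to a tail instanton in the planar version of our sigma model, which describes a chiral metal with vacancies.

\vskip .25cm
{\bf 2.}
We take $N_c\geq3$ fundamental quarks on a symmetric torus. The eigenvalues $\lambda_k$ of $i\slashed\nabla$ are probed by
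\begin{equation}
Z=\Big\la\prod_{i=1}^n
\frac{\det(\slashed\nabla+z_i)}{\det(\slashed\nabla+z_i')}\Big\ra ,
\qquad 0<z_i\leq z_i' .
\label{Z}
\end{equation}
The ratios lie between 0 and 1, so these averages fix their joint law, and with it the law of the spectrum. Derivatives at $z'=z$ generate the moments of
\begin{equation}
G(z)={\rm Tr}\,\frac1{\slashed\nabla+z}=\sum_k\frac z{\lambda_k^2+z^2}\,.
\end{equation}

Except in Section 7, the sea-quark masses are held fixed, or are infinite, while $L\to\infty$ and $z_i,z_i'\to0$. Only valence pions are then light. Our physical assumption is the one made in~\cite{OTV,DOTV,TV}: $Z$ is given by the chiral effective theory, with leading Lagrangian
\begin{equation}
{\cal L}=\frac{F^2}4\Str\nabla U\nabla U^{-1}
-\frac\Sigma2\Str\M(U+U^{-1})-\frac\chi2\,\omega^2 .
\label{L}
\end{equation}
Here $\M={\rm diag}(z|z')$ and $\omega=\Str\ln U$. The supermatrix $U$ lies in $Gl(n|n)$, with a unitary fermionic block and a positive bosonic block. The constants $F$, $\Sigma$ and $\chi$ depend on the sea masses. For $N_f$ sea quarks of small mass $m$, $\chi=m\Sigma/N_f$~\cite{TV}.

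In four dimensions these constants form a pure number,
\begin{equation}
\delta=\frac{\chi}{8\pi^2F^4}\,,\qquad p\equiv\frac{\delta}{1+\delta}\,,
\end{equation}
which no choice of volume can make small. For quenched QCD, $\chi^{1/4}\approx190$ MeV and $F\approx100$ MeV give $\delta\approx0.17$. For physical quark masses $\delta\approx0.006$. We assume $0<\delta<1/2$. Corrections are controlled by chiral power counting, as is usual for this theory.

\vskip .25cm
{\bf 3.}
The last term in (\ref{L}) results from averaging a term $q\,\omega$ over a Gaussian topological charge density,
\begin{equation}
\la q(x)q(y)\ra=\chi\,\delta^{(4)}(x-y)\,.
\end{equation}
The sector of winding number $\nu$ is selected by $\int q=\nu$. We integrate over $U$ first. By supersymmetry this integral equals 1 at $z=z'$, so $q$ keeps its Gaussian weight.

Put $U=e^{\varphi}u$, with $\varphi(x)$ a real scalar. This maps the bosonic block onto itself. It moves the fermionic contour $U(n)$ inside $Gl(n)$, where the integrand and the invariant measure are holomorphic. The integral is therefore unchanged. Because $\Str1=0$, $\omega$ is unchanged too, and
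\begin{equation}
\Str\nabla U\nabla U^{-1}=\Str\nabla u\nabla u^{-1}-2\nabla\varphi\cdot\nabla\omega\,.
\end{equation}
The nonconstant part of $q$ cancels if we choose
\begin{equation}
-\frac{F^2}2\nabla^2\varphi=q-\frac\nu V\,,\qquad\int\varphi=0\,.
\end{equation}
With no approximation, (\ref{L}) has become
\begin{equation}
\frac{F^2}4\Str\nabla u\nabla u^{-1}
-\frac\Sigma2\Str\M(e^{\varphi}u+e^{-\varphi}u^{-1})+\frac\nu V\,\omega\,.
\label{L2}
\end{equation}
The field $u$ has no double pole. It moves in a Gaussian background $\varphi$ with covariance
\begin{equation}
C(x)=\frac{2\delta}{\pi^2}\sum_{j\in\mathbb Z^4\setminus0}
\frac{e^{2\pi i j\cdot x/L}}{|j|^4}
=4\delta\ln\frac L{|x|}+O(1)\,.
\label{C}
\end{equation}
The logarithm is cut off at a hadronic length $a$. We define $a$ by $C(0)-C(x)\simeq4\delta\ln(|x|/a)$ for $a\ll|x|\ll L$.

The mass term involves the quantities
\begin{gather}
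\Sigma_L=\Sigma\,e^{C(0)/2}\propto L^{2\delta},\qquad
d\mu_\pm=e^{\pm\varphi-C(0)/2}\,\frac{d^4x}V\,,\nonumber\\
W_\pm=\int d\mu_\pm\,,\qquad W=\sqrt{W_+W_-}\,.
\label{W}
\end{gather}
To first order in $\delta$, $\Sigma_L$ gives the finite-volume logarithm of~\cite{DAM}. The measures $\mu_\pm$ are Gaussian multiplicative chaos, for which we quote the following~\cite{GMC}. If the covariance in $d$ dimensions is $\gamma^2\ln(L/|x|)$ plus a continuous function of $x/L$, and $\gamma^2<2d$, the measure converges as $a/L\to0$ to a random measure of full support. Its total mass has finite moments of all real orders below $2d/\gamma^2$. Here $\gamma^2=4\delta$ and $d=4$. Thus $W$ has a limiting law that depends on $\delta$ alone.

We must check that $\varphi$, which is of order one, does not promote terms omitted from (\ref{L}). Consider fields varying on a scale $\ell\gg a$. Since $U\to cU$ is a symmetry of the massless theory, $\varphi$ enters only through $\nabla\varphi\sim1/\ell$ and $\M e^{\pm\varphi}$. An extra factor $\omega$ acts on the weight of $q$ as $q/\chi\sim1/\ell^2$. Extra derivatives and extra factors of $\omega$ are therefore suppressed as usual. Terms quadratic in $\M$ gain a factor $\la e^{2\varphi}\ra/\la e^\varphi\ra^2\sim\ell^{4\delta}$ against their usual suppression $\ell^{-2}$. They remain negligible for $\delta<1/2$~\cite{NOTE}.

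\vskip .25cm
{\bf 4.}
In the ergodic regime we fix $\nu$ and $\hat\M=\Sigma_LV\M$ and let $L\to\infty$. Following~\cite{GL}, write $u=u_0e^{i\Pi}$ with $u_0$ constant and $\int\Pi=0$. The kinetic term depends only on $\Pi$, whose propagator is of order $1/F^2x^2$. Pion exchange between two mass vertices is then of size
\begin{equation}
\frac1{F^2}\iint\frac{d\mu_\pm(x)\,d\mu_\pm(y)}{|x-y|^2}\,.
\end{equation}
For any choice of signs, its mean is bounded by a multiple of
\begin{equation}
\frac1{F^2V}\int\frac{d^4x}{x^2}\Big(\frac L{|x|}\Big)^{4\delta}
\sim\frac1{F^2L^2}\,,
\end{equation}
where the integral converges because $\delta<1/2$. Multiple exchanges are dominated by short distances and act as local terms. A local term of order $\M^k$, $k\geq2$, contributes $\sum_B\mu_\pm(B)^k$, summed over cells $B$ of side $a$. This is at most $W_\pm^{k-2}\sum_B\mu_\pm(B)^2$, and the last sum has mean of order $(a/L)^{4-4\delta}$.

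We may therefore drop $\Pi$. The remaining action is
\begin{equation}
\nu\,\Str\ln u_0-\tfrac12\Str\hat\M\,(W_+u_0+W_-u_0^{-1})\,.
\label{zero}
\end{equation}
The rescaling $u_0\to(W_-/W_+)^{1/2}u_0$ leaves the first term invariant and replaces both $W_\pm$ by $W$. For $W=1$ the integral over $u_0$ equals, for every $n$, the microscopic generating function $Z_\nu^{\rm RMT}(\hat\M)$ of the quenched chiral unitary ensemble~\cite{DOTV,BA}. Hence
\begin{equation}
Z\to\big\la Z_\nu^{\rm RMT}(W\hat\M)\big\ra_W\,.
\end{equation}
Let $\xi_1<\xi_2<\dots$ be the positive microscopic eigenvalues of that ensemble, normalized so that $\xi_k/k\to\pi$. We conclude that, jointly in distribution,
\begin{equation}
\Sigma_LV\lambda_k\ \longrightarrow\ \frac{\xi_k}{W}\,,\qquad k=1,2,\dots,
\label{law}
\end{equation}
with $W$ independent of the $\xi_k$.

The scale $W$ is never a constant. To see this, fix all Fourier components of $\varphi$ except the Gaussian coefficient $t$ of $g=\cos(2\pi x_1/L)$. Then
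\begin{equation}
2\ln W=\ln\int e^{tg}d\mu_+'+\ln\int e^{-tg}d\mu_-'\,,
\end{equation}
where $\mu_\pm'$ have full support and do not depend on $t$. The second $t$-derivative is a sum of two nonzero variances of $g$. So $W$ takes each value for at most two values of $t$, and its law has no atoms. Since $\xi_k/k$ has a deterministic limit, no choice of effective condensate turns (\ref{law}) into random matrix theory.

For small $\delta$, expanding (\ref{W}) with $\int\varphi=0$ gives $\ln W\simeq\int(\varphi^2-C(0))/2V$. Thus
\begin{equation}
\Var\ln W\simeq\frac1{2V}\int C^2
=\frac{2\delta^2}{\pi^4}\sum_{j\neq0}\frac1{|j|^8}
=\frac{7\zeta(3)}{40}\,\delta^2 ,
\label{varW}
\end{equation}
up to $O(\delta^3)$. We used Jacobi's four-square identity $\sum_{j\neq0}|j|^{-2s}=8(1-4^{1-s})\zeta(s)\zeta(s-1)$. This lowest-order term agrees with the double-pole term in Eq.~(4.73) of~\cite{TV}, summed over nonzero momenta at zero valence mass. It amounts to a spread of about $8\%$ for $\delta=0.17$.

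Two-level statistics follow by conditioning on $w=W/\la W\ra$. Far from the origin, and in units of the ensemble mean spacing, (\ref{law}) is then the unitary sine-kernel process of density $w$. For $s\neq0$ and $\tau\neq0$, the correlation function and the form-factor are
\begin{align}
R(s)&=\Var w-\frac{\la\sin^2\pi ws\ra}{\pi^2s^2}\,,\label{R}\\
K(\tau)&=\big\la\min(|\tau|,w)\big\ra\,,\label{K}
\end{align}
where $\tau$ is in units of the Heisenberg time and $K$ includes self-correlations. The kink at $\tau=1$ is rounded, and $-K''$ is the distribution of $w$. For a band with $N\gg1$ levels on average, the spectral rigidity is
\begin{equation}
\Sigma_2(N)=N^2\,\Var w+\frac1{\pi^2}\ln N+O(1)\,.
\end{equation}
The logarithm is the random matrix term found in~\cite{JNPZ}. It is overtaken at $N\sim1/\delta$, up to a logarithmic factor, and this number does not grow with $V$.

The ratios $\lambda_j/\lambda_k$ and $\la\lambda_j\ra/\la\lambda_k\ra$ are unaffected by $W$. Tests based on such ratios, as in~\cite{GLWW}, cannot detect it.

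\vskip .25cm
{\bf 5.}
The diffusive regime begins at the Thouless energy $E_c=F^2/\Sigma_LL^2\propto L^{-2-2\delta}$. There the mass term acts back on the background, and each flavor needs its own rotation. Define
\begin{equation}
\E_q(z)=\min_\phi\int\Big[\frac{F^2}4(\nabla\phi)^2+\Sigma z\cosh\phi-q\phi\Big].
\label{E}
\end{equation}
The functional is strictly convex. Its unique minimizer $\phi_z$ solves
\begin{equation}
-\frac{F^2}2\nabla^2\phi_z+\Sigma z\sinh\phi_z=q\,.
\label{PB}
\end{equation}
Put $U=e^{\Phi/2}u\,e^{\Phi/2}$ with $\Phi={\rm diag}(\phi_{z_i}|\phi_{z_i'})$. By (\ref{PB}), $u=1$ is a stationary point, with action $-\sum_i[\E_q(z_i)-\E_q(z_i')]$.

This point dominates the integral. In the bosonic block the action is convex along geodesics of the space of positive matrices, so the stationary point is the minimum. In the fermionic block $u$ is unitary. With $A=\nabla\Phi/2$ and the Hilbert--Schmidt norm,
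\begin{align}
{\rm Re\,Tr}\,\nabla U\nabla U^{-1}&=\|\nabla u\|^2-\|Au+uA\|^2\nonumber\\
&\geq-4\|A\|^2,
\end{align}
with equality at $u=1$. The real part of the mass term is $-\Sigma\sum_iz_i\cosh\phi_{z_i}\,{\rm Re}\,u_{ii}$, and ${\rm Tr}\ln u$ is imaginary. The real part of the action is thus smallest at $u=1$ and nowhere else.

Let $\ell$ be the smaller of $L$ and the valence pion Compton wavelength. Rescale $x=\ell\hat x$ and $q=F^2\hat q/\ell^2$. In four dimensions the noise $\hat q$ has the strength $8\pi^2\delta$ for every $\ell$, while the action acquires the overall factor $F^2\ell^2$. Loops of $u$ are therefore suppressed by powers of $1/\ell$ at fixed $\delta$. Differentiating the saddle-point value of $Z$, we find
\begin{equation}
G(z)\simeq\partial_z\E_q(z)=\Sigma\int\cosh\phi_z\,,
\label{G}
\end{equation}
jointly in distribution for any set of masses, as $F\ell\to\infty$. This determines every smoothed level correlation function to leading order in $1/\ell$.

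As a check, take $z\ll E_c$. Then $\phi_z$ is $\varphi$ plus a constant, fixed by $\Sigma z\int\sinh\phi_z=\nu$. Eq.~(\ref{G}) gives $G^2=(\Sigma_LVW)^2+\nu^2/z^2$, which is the smoothed resolvent of (\ref{law}).

\vskip .25cm
{\bf 6.}
We now let $V\to\infty$ first and then $z\to0$. Eq.~(\ref{PB}) reads
\begin{equation}
-\nabla^2\phi+M_0^2\sinh\phi=h\,,\qquad M_0^2=\frac{2\Sigma z}{F^2}\,,
\end{equation}
where $h$ is white noise of strength $32\pi^2\delta$.

Dimensional reduction~\cite{PS,KLP} states the following. Let $-\nabla^2\phi+{\cal V}'(\phi)=h$ in four dimensions, with ${\cal V}$ convex and $h$ white noise of strength $\sigma$. Then $\phi$, restricted to a plane, is the two-dimensional Euclidean field with action $(4\pi/\sigma)\int[\frac12(\nabla\phi)^2+{\cal V}]$. Convexity excludes the multiple solutions that can spoil the argument for random-field magnets. For the renormalized $\cosh$ potential plus an arbitrary positive mass term, this is a theorem of Barashkov and De Vecchi~\cite{BDV}, whose condition on the coupling is exactly $\delta<1/2$. We take that auxiliary mass to zero, as is customary, since the $\cosh$ term itself provides a gap.

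With $\phi=b\tilde\phi$, the planar action is that of the sinh-Gordon model,
\begin{gather}
\int d^2x\Big[\frac{(\nabla\tilde\phi)^2}{16\pi}+O\Big],\qquad
O=2\mu\cosh b\tilde\phi=\frac{\Sigma z\cosh\phi}{4\pi\delta F^2}\,,\nonumber\\
b^2=\delta\,,\qquad\mu=\frac{\Sigma a^{-2\delta}z}{8\pi\delta F^2}\,.
\label{shG}
\end{gather}
The factor $a^{-2\delta}$ converts the exponentials of $\tilde\phi$ to the normalization $e^{b\tilde\phi(x)}e^{-b\tilde\phi(0)}\to|x|^{4b^2}$ at short distance.

We use three known properties of this integrable model. Its only particle has mass~\cite{ZAM}
\begin{equation}
M=\frac{4\sqrt\pi}{\Gamma(\frac{1-p}2)\Gamma(1+\frac p2)}
\left[\frac{\pi\mu\delta\,\Gamma(1+\delta)}{\Gamma(1-\delta)}\right]^{\frac{1-p}2}.
\label{M}
\end{equation}
Its vacuum energy density is $M^2/(8\sin\pi p)$~\cite{ZAM}. Finally, it is the perturbation of a $c=1$ theory by the operator $O$, of dimension $-2\delta$, and obeys the sum rule~\cite{CARDY}
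\begin{equation}
3\pi(2+2\delta)^2\int d^2x\;x^2\,\la O(x)O(0)\ra_c=1\,.
\label{cth}
\end{equation}

The mass $M=M(z)$ is that of the four-dimensional valence pion. Indeed, for two flavors of mass $z$, expansion around the saddle gives the charged pion propagator
\begin{equation}
(-\nabla^2+M_0^2\cosh\phi)^{-1}(x,0)=\frac{\delta\phi(x)}{\delta h(0)}\,.
\end{equation}
By the supersymmetry of~\cite{PS}, its average is $-(8\pi^2\delta)^{-1}$ times the derivative of $\la\phi(x)\phi(0)\ra$ with respect to $x^2$. It therefore decays as $e^{-M|x|}$.

Next, $\la O\ra$ is $\mu\partial_\mu$ of the vacuum energy, that is $(1-p)M^2/(8\sin\pi p)$. By (\ref{G}) and (\ref{shG}), the valence condensate $\Sigma(z)=\la G(z)\ra/V$ obeys $z\Sigma(z)=4\pi\delta F^2\la O\ra$. The exact form of the GOR relation is thus
\begin{equation}
2z\,\Sigma(z)=F^2M^2\,\frac{\pi p}{\sin\pi p}\,.
\label{gor}
\end{equation}
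The power $M^2\propto z^{1/(1+\delta)}$ is the one Sharpe obtained from the leading logarithms~\cite{SHARPE}. Eqs.~(\ref{M}) and (\ref{gor}) show that it is exact and supply the amplitudes.

The last factor in (\ref{gor}) can be checked directly. In the planar theory the quartic coupling is $8\pi\delta M^2$ and the on-shell sunset integral is $1/64M^2$. Including the symmetry factor $1/6$, this gives $M^2=M_0^2\la\cosh\phi\ra(1-\pi^2\delta^2/6+\dots)$, in agreement with (\ref{gor}).

Let $n(\lambda)$ be the mean number of levels per unit volume in $(0,\lambda)$, so that $\Sigma(z)=\int2z\,dn(\lambda)/(\lambda^2+z^2)$. By the Tauberian theorem for Stieltjes transforms, $\Sigma(z)\propto z^{-p}$ implies $n(\lambda)\simeq\lambda\Sigma(\lambda)\cos(\pi p/2)/[\pi(1-p)]$. Hence
\begin{equation}
n(\lambda)\simeq\frac{\delta\,F^2M^2(\lambda)}{4\sin(\pi p/2)}\,,\qquad\lambda\to0\,.
\label{n}
\end{equation}
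As $\delta\to0$ this becomes the Banks--Casher value $\Sigma\lambda/\pi$.

To measure the rigidity we count levels in a Lorentzian band of width $E$,
\begin{equation}
\N(E)=\sum_k\frac{E^2}{\lambda_k^2+E^2}=EG(E)\simeq4\pi\delta F^2\int d^4x\,O\,.
\end{equation}
Any two points lie in a plane, so the four-dimensional correlator of $O$ equals the planar one. For a radial function $f$, $\int d^4x\,f=\pi\int d^2x\,x^2f$. The variance of $\N$ is therefore given by the integral in (\ref{cth}), and
\begin{equation}
\lim_{E\to0}\lim_{V\to\infty}\frac{\Var\N(E)}V
=\frac{4\pi^2}3\,p^2F^4
=\frac{\chi^2}{48\pi^2F^4(1+\delta)^2}\,.
\label{var}
\end{equation}
The double-pole term in Eq.~(4.73) of~\cite{TV} gives $\chi^2/48\pi^2F^4$ in this limit. All higher orders thus add up to the factor $(1+\delta)^{-2}$. The diffusive variance of~\cite{JNPZ}, of order $E^2\ln E$ per unit volume, vanishes in the same limit.

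\vskip .25cm
{\bf 7.}
Sea quarks that are light on the scale of the box screen the topological charge. Take $N_f\geq2$, zero vacuum angle, and sea masses $m_f$ and valence masses all of order $F^2/\Sigma L^2$. Now $U$ has $N_f$ more fermionic flavors, and $q$ is a Lagrange multiplier for the constraint $\omega=0$.

The saddle of Section 5 gives $q$ the weight $\exp\sum_f\E_q(m_f)$. The exponent is concave, of order $F^2L^2$, and largest at $q=0$. It confines $\phi$ to values of order $1/FL$. In a real orthonormal Fourier basis, (\ref{E}) then becomes
\begin{equation}
\E_q(z)=\Sigma Vz-\sum_Q\frac{q_Q^2}{2\Sigma(\epsilon_Q+z)}\,,\qquad
\epsilon_Q=\frac{F^2Q^2}{2\Sigma}\,.
\end{equation}
The quartic term and the $q$-dependence of the pion determinant are of order $1/F^2L^2$, up to logarithms. The $q_Q$ are thus independent Gaussians of variance $\Sigma v_Q$, with $v_Q^{-1}=\sum_f(\epsilon_Q+m_f)^{-1}$. Averaging over them gives
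\begin{equation}
\ln Z=X-\frac12\sum_Q\ln\Big[1+\sum_i\Big(\frac{v_Q}{\epsilon_Q+z_i}
-\frac{v_Q}{\epsilon_Q+z_i'}\Big)\Big].
\label{Zsea}
\end{equation}
Here $X$ collects the tree term, the counterterms quadratic in the masses, and the pion determinant. The last is $-\frac12\sum_Q\sum_{ab}\pm\ln(2\epsilon_Q+m_a+m_b)$, summed over all pairs of flavors, with the minus sign for quark--ghost pairs.

No term of $X$ depends on more than two valence masses. For $k\geq3$ it drops out of the cumulants, and
\begin{equation}
\la G(z_1)\cdots G(z_k)\ra_c=\frac{(k-1)!}2\sum_Q\prod_{i=1}^k\frac{v_Q}{(\epsilon_Q+z_i)^2}\,.
\label{cum}
\end{equation}
These sums converge and contain no constants other than $F$ and $\Sigma$. For $k=2$ the determinant adds $\sum_Q(2\epsilon_Q+z_1+z_2)^{-2}$, which is the two-pion exchange of~\cite{JNPZ}, and the total is the result of~\cite{TV}.

For $E\gg m_f$ and $E\gg F^2/\Sigma L^2$ we may set $v_Q=\epsilon_Q/N_f$ and replace $\sum_Q$ by $(V\Sigma^2/4\pi^2F^4)\int\epsilon\,d\epsilon$. The integral is a Beta function, and for $k\geq3$
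\begin{equation}
\la\N^k\ra_c=\frac{(k+1)!\,(k-1)!\,(k-3)!}{(2k-1)!}\,
\frac{V\Sigma^2E^2}{8\pi^2N_f^kF^4}\,.
\label{cumN}
\end{equation}
Apart from a logarithm, every cumulant is of the same chiral order as the variance. Free diffusion modes alone would give zero for all of them.

\vskip .25cm
{\bf 8.}
In~\cite{JNPZ} multifractal quark modes were proposed as the signature of a mobility edge. Such an edge has since been found at high temperature~\cite{GKP}. At fixed sea masses, however, the lowest modes are already multifractal in the vacuum, where the conductance $F^2L^2$ diverges.

Return to Section 4 and multiply both masses of the $i$th pair by a source $f=f_+(x)P_++f_-(x)P_-$. Here $P_\pm$ are the chiral projectors, and $f_\pm$ are smooth positive functions of $x/L$ that may differ from pair to pair. In (\ref{zero}), $W_\pm$ becomes $\int f_\pm d\mu_\pm$. A diagonal rescaling of $u_0$ with unit superdeterminant again equalizes the two coefficients. The eigenvalues of $i\slashed\nabla\psi=\lambda f\psi$ therefore obey
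\begin{equation}
\Sigma_LV\lambda_k[f]\to\xi_k\Big(\int f_+d\mu_+\int f_-d\mu_-\Big)^{-1/2},
\end{equation}
with the same $\xi_k$ for all $f$. By first-order perturbation theory, the derivative of $-\ln\lambda_k$ with respect to $f_\pm(x)$ at $f=1$ is $|P_\pm\psi_k(x)|^2$. Hence, when integrated against smooth functions,
\begin{equation}
|P_\pm\psi_k(x)|^2\,d^4x\ \longrightarrow\ \frac{d\mu_\pm}{2W_\pm}\,.
\label{psi}
\end{equation}
All the lowest nonzero modes share one envelope, and the two chiralities are enhanced at opposite signs of $\varphi$.

For multiplicative chaos, the sum of $\mu(B)^r$ over boxes of side $\ell$ typically scales as $(\ell/L)^{(r-1)(d-\gamma^2r/2)}$ when $r^2<2d/\gamma^2$~\cite{GMC}. The generalized dimensions of each chiral component are thus
\begin{equation}
D_r=4-2\delta\,r\,,\qquad0<r<\sqrt{2/\delta}\,.
\label{D}
\end{equation}

\vskip .25cm
{\bf 9.}
These results can be tested on the lattice with chirally symmetric quarks. According to (\ref{law}), the covariance of $\ln\lambda_j$ and $\ln\lambda_k$ exceeds its random matrix value by $\Var\ln W$. In a large box this excess is independent of $j$, $k$, $\nu$ and $V$. The same $\delta$ must then account for (\ref{var}) and (\ref{D}). With light sea quarks, (\ref{cumN}) gives $\la\N^3\ra_c/\la\N\ra^2=1/(20\pi^2N_f^3F^4V)$, which determines $F$ by counting levels.

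Our derivations are made within the chiral effective theory, and Section 6 also relies on the quoted exact results for the sinh-Gordon model. We have not treated the range $\delta\geq1/2$, the two other Dyson classes, or the ballistic regime.

\begin{thebibliography}{99}
\bibitem{NOTE}
Rare peaks of the background do not make higher powers of $\M$ more important. For the ergodic regime this is shown in Section 4. In the diffusive regime, multiply (\ref{PB}) by $\sinh^{2j-1}\phi_z$, average, and use H\"older's inequality. This gives $\la(\Sigma z\sinh\phi_z)^{2j}\ra\leq\la q^{2j}\ra$, which at fixed cutoff is independent of $z$. By interpolation, the higher moments of $z\sinh\phi_z$ vanish as fast as the second, up to an arbitrarily small power of $\ell$.
\end{thebibliography}

\end{document}
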